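\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\Om}{\Omega}
\newcommand{\Copt}{C_{\mathrm{opt}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the dimension-free discrete\\ Remez-type inequality on the polytorus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an analytic polynomial in $n$ variables, of degree at most $d$ and
individual degree at most $K-1$, and let $\Om_K$ be the group of $K$-th roots of
unity. Slote, Volberg, and Zhang proved that
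$\|f\|_{\T^n}\le C(d,K)\|f\|_{\Om_K^n}$ with a constant that does not depend on
$n$. We give a proof in under a page. It consists of averaging $f$ against one
explicit product measure and applying the maximum modulus principle in one variable.

The proof yields $C(d,K)=3^d$ for every $K$, in place of the earlier
$(\mathcal O(\log K))^d$. Changing one parameter yields $(4K+1)^{d/K}$, and an
example shows that for $d\ge 2K$ this is optimal up to an absolute factor in the exponent.
\end{abstract}

\section{Introduction}

Let $\T$ be the unit circle and $\Om_K\subset\T$ the group of $K$-th roots of unity.
An analytic polynomial $f:\T^n\to\C$ of \emph{degree} at most $d$ and
\emph{individual degree} at most $K-1$ is a function of the form
\[
  f(z)=\sum_{\alpha\in\{0,\dots,K-1\}^n:\ |\alpha|\le d}\widehat f(\alpha)z^\alpha,
  \qquad \widehat f(\alpha)\in\C,
\]
where $|\alpha|=\sum_j\alpha_j$ and $z^\alpha=\prod_jz_j^{\alpha_j}$.
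We write $\|f\|_X$ for the supremum of $|f|$ over $X$.

For $K=2$, an estimate of Klimek \cite{K} gives
\begin{equation}\label{eq:k2}
  \|f\|_{\T^n}\le(1+\sqrt2)^d\|f\|_{\Om_2^n}\,;
\end{equation}
see \cite{DMP}. The main theorem of Slote, Volberg, and Zhang \cite{SVZ} is that for
every $K$ such a comparison holds with some constant $C(d,K)$ independent of $n$.
Our purpose is to give a short, self-contained proof of that theorem, in the following
stronger form.

\begin{theorem}\label{thm:main}
Let $d,n\ge1$ and $K\ge2$. Every analytic polynomial $f:\T^n\to\C$ of degree at most
$d$ and individual degree at most $K-1$ satisfies
\begin{equation}\label{eq:main}
  \|f\|_{\T^n}\le 3^d\,\|f\|_{\Om_K^n}\,.
\end{equation}
\end{theorem}

\begin{rem}
The maximum modulus principle extends \eqref{eq:main} to the closed polydisk $\D^n$.
By Cauchy's estimate, each homogeneous part of $f$ obeys the same bound.
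\end{rem}

The smallest constant previously known to us for general $K$ is
$(\mathcal O(\log K))^d$, due to Klein, Slote, Volberg, and Zhang \cite{KSVZ}.
Becker, Klein, Slote, Volberg, and Zhang \cite[Question~1]{BKSVZ} asked for the true
dependence on $K$. Write $\Copt(d,K)$ for the least constant that can replace $3^d$ in
\eqref{eq:main} for all $n$ and $f$. Our argument answers the question for the sampling
set $\Om_K^n$ when $d\ge 2K$, up to an absolute factor in the exponent.

\begin{theorem}\label{thm:sharp}
For all $d\ge1$ and $K\ge2$,
\[
  \Big(\frac{K+2}{4}\Big)^{\lfloor d/(2K)\rfloor}\le\Copt(d,K)\le(4K+1)^{d/K}.
\]
In particular, $\log\Copt(d,K)$ is comparable to $(d\log K)/K$, with absolute
constants, for $K\ge3$ and $d\ge2K$.
\end{theorem}

The same argument bounds Fourier projections. For $S\subset\{0,\dots,K-1\}^n$ put
$f_S(z)=\sum_{\alpha\in S}\widehat f(\alpha)z^\alpha$.

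\begin{theorem}\label{thm:parts}
Let $f$ be as in Theorem \ref{thm:main}, and suppose $S$ is invariant under
permutations of the $n$ coordinates. Then $\|f_S\|_{\T^n}\le6^d\|f\|_{\Om_K^n}$.
\end{theorem}

\noindent This contains \cite[Theorem~2]{SVZ}, which treats particular
permutation-invariant sets $S$, for odd primes $K$, using transcendental number theory.

\medskip
Theorem \ref{thm:main} is proved in full in Sections \ref{sec:step1} and
\ref{sec:step2}. Theorems \ref{thm:sharp} and \ref{thm:parts} are proved afterwards,
in two asides on which the main proof does not depend.

\subsection{Functions on $\Om_K^n$ and the Bohnenblust--Hille inequality}

A function on $\Om_K^n$ is the restriction of exactly one polynomial of individual
degree at most $K-1$, which defines its degree and its coefficients. The
Bohnenblust--Hille inequality \cite{BH} says that there is a constant $B_d$, depending
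only on $d$, such that $\|\widehat f\|_{2d/(d+1)}\le B_d\|f\|_{\T^n}$ for all analytic
polynomials of degree at most $d$. Here $\|\widehat f\|_p$ is the $\ell^p$ norm of the
coefficients. Theorem \ref{thm:main} therefore gives the cyclic-group inequality of
\cite{SVZbh} with a constant that is uniform in $K$.

\begin{corollary}
If $f:\Om_K^n\to\C$ has degree at most $d$, then
$\|\widehat f\|_{\frac{2d}{d+1}}\le3^dB_d\|f\|_{\Om_K^n}$.
\end{corollary}

\noindent For fixed $K$, other methods give much slower growth in $d$; see \cite{PR,SV}.

\subsection{Earlier proofs and the sources of the argument}

For the place of \eqref{eq:main} among Remez-type inequalities and discretizations of
the uniform norm, we refer to the introductions of \cite{SVZ,BKSVZ}. Here we discuss
only the proofs.

\subsubsection*{Earlier proofs}
The original proof \cite{SVZ} first passes from $\T^n$ to $\Om_{2K}^n$. To get from
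there to $\Om_K^n$, it splits $f$ into pieces by iterating a Fourier multiplier and
inverting Vandermonde systems. The bound on that multiplier comes from the case $K=2$.

The simplest earlier proof that we know is the one in \cite{KSVZ}, also presented in
\cite{DGMMM}. It writes one-variable interpolation as an average with random phases,
arranged to be the same for all coordinates. It then assigns the coordinates at random
to $m$ groups, shows by a sum over set partitions that the resulting error is a
polynomial in $1/m$, and cancels this error by combining several values of $m$. In
\cite{BKSVZ} that method is applied to general product sampling sets, which we do not
consider.

The proof below keeps the coordinates independent and never splits $f$. It has no error
term to estimate, and it does not use the case $K=2$.

\subsubsection*{Borrowed ideas}
The closest precedent is Step 1 of \cite{SVZ}, where $f$ is averaged against a product
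of probability measures on $\Om_{2K}$ with prescribed moments. Extrapolation in one
auxiliary parameter appears in \cite{KSVZ,BKSVZ}, and earlier in Figiel's argument on
the hypercube, recalled in \cite{BKSVZ}. Our measures are Riesz products
\cite[Chapter~V]{Z} of modified truncated Poisson kernels. The positivity of such
truncations at radii close to $1$ goes back to Schur and Szeg\H{o} \cite{SS}. Our use of
the maximum modulus principle is that of Bernstein's classical bound on the growth of
polynomials. What we add is the particular family of measures \eqref{eq:kernel}, which
lives on $\Om_K$ itself.

\section{The Proof}

A probability measure on $\Om_K$ cannot have the moments $1,z,\dots,z^{K-1}$ when
$z\in\T\setminus\Om_K$. We use instead a family of measures indexed by $w\in\T$, whose
moments take these values once they are continued analytically to a point $w=r$ inside
the disk. Step 1 computes the moments, and Step 2 carries out the continuation.

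Fix $0<r<1$; for Theorem \ref{thm:main} we will take $r=1/3$. Let
\[
  b(w)=\frac{1-r^Kw^K}{1-r^{2K}}\,,\qquad\text{so that}\qquad b(r)=1,\quad b(1/r)=0 .
\]
For $z,w\in\T$ define a real function on $\Om_K$ by
\begin{equation}\label{eq:kernel}
  p_{z,w}(\xi)=1+2\Re\bigg(b(w)\sum_{k=1}^{K-1}\Big(\frac{rz}{w\xi}\Big)^{k}\bigg).
\end{equation}
Throughout, $\E_\xi$ is the uniform average over $\Om_K$ or $\Om_K^n$.

\subsection{Step 1}\label{sec:step1}

\begin{prop}[Moments and positivity]\label{prop:kernel}
Let $z,w\in\T$ and $0\le m\le K-1$. Then
$\E_\xi[\xi^mp_{z,w}(\xi)]=\phi_{z,m}(w)$, where $\phi_{z,0}=1$ and
\begin{equation}\label{eq:moments}
  \phi_{z,m}(w)=b(w)\Big(\frac{rz}{w}\Big)^{m}+b(1/w)\Big(\frac{rw}{z}\Big)^{K-m},
  \qquad 1\le m\le K-1 .
\end{equation}
If $r=1/3$, then $p_{z,w}\ge0$.
\end{prop}

\begin{proof}
Since $z,w,\xi$ have modulus one,
\[
  p_{z,w}(\xi)=1+b(w)\sum_{k=1}^{K-1}\Big(\frac{rz}{w}\Big)^{k}\xi^{-k}
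  +b(1/w)\sum_{k=1}^{K-1}\Big(\frac{rw}{z}\Big)^{k}\xi^{k}.
\]
The moments can be read off, because $\E_\xi\xi^\ell$ is $1$ if $K$ divides $\ell$ and
$0$ otherwise. Next, $|b(w)|\le1/(1-r^K)$, so
\begin{equation}\label{eq:positive}
  |p_{z,w}(\xi)-1|\le\frac{2}{1-r^K}\cdot\frac{r-r^K}{1-r}\le\frac{2r}{1-r}\,.
\end{equation}
The right-hand side equals $1$ when $r=1/3$.
\end{proof}

\subsection{Step 2}\label{sec:step2}

\begin{prop}[Continuation to $w=r$]\label{prop:continuation}
Suppose $r$ is such that $p_{z,w}\ge0$ for all $z,w\in\T$. Then
$\|f\|_{\T^n}\le r^{-d}\|f\|_{\Om_K^n}$ for every $f$ as in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Regard $\phi_{z,m}$ as a rational function of $w$. Since $b(w)$ and $w^Kb(1/w)$ are
polynomials, and $b(r)=1$, $b(1/r)=0$, formula \eqref{eq:moments} shows that
\begin{equation}\label{eq:two}
  w^m\phi_{z,m}(w)\ \text{ is a polynomial in } w,
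  \qquad\text{and}\qquad \phi_{z,m}(r)=z^m .
\end{equation}
Both statements also hold for $m=0$. Now fix $(z_1,\dots,z_n)\in\T^n$ and put
\[
  Q(w)=w^d\sum_{|\alpha|\le d}\widehat f(\alpha)\prod_{j=1}^n\phi_{z_j,\alpha_j}(w).
\]
By \eqref{eq:two} and $|\alpha|\le d$, the function $Q$ is a polynomial, and
$Q(r)=r^df(z_1,\dots,z_n)$. For $w\in\T$, Proposition \ref{prop:kernel}, applied in each
coordinate, gives
\[
  Q(w)=w^d\E_{\xi\in\Om_K^n}\Big[f(\xi)\prod_{j=1}^np_{z_j,w}(\xi_j)\Big].
\]
The product is nonnegative and has mean $1$, so $\|Q\|_\T\le\|f\|_{\Om_K^n}$. By the
maximum modulus principle,
\[
  r^d|f(z_1,\dots,z_n)|=|Q(r)|\le\|Q\|_\T\le\|f\|_{\Om_K^n}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=1/3$ in Propositions \ref{prop:kernel} and \ref{prop:continuation}.
\end{proof}

\begin{rem}
For $K=2$ the middle expression in \eqref{eq:positive} is $2r/(1-r^2)$, which equals $1$
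at $r=\sqrt2-1$. So the proof also recovers \eqref{eq:k2}, whose base $1+\sqrt2$ is
optimal \cite{CNS}.
\end{rem}

\subsection{Aside: the dependence on $K$}

For large $K$, the function $p_{z,w}$ is close to a Poisson kernel. It therefore stays
nonnegative for $r$ much closer to $1$ than \eqref{eq:positive} suggests.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Upper bound.} Choose $r$ with $r^K=1/(4K+1)$. By Proposition
\ref{prop:continuation} it suffices to check that $p_{z,w}\ge0$. Write $b=b(w)$ and
$\zeta=rz/(w\xi)$, so that $|\zeta|=r$. Summing the geometric series in
\eqref{eq:kernel} gives
\[
  p_{z,w}(\xi)=\frac{1-r^2}{|1-\zeta|^2}+2\Re\frac{(b-1)\zeta-b\zeta^K}{1-\zeta}\,.
\]
Both $|b-1|$ and $|b\zeta^K|$ are at most $r^K/(1-r^K)=1/(4K)$, and $|1-\zeta|\le1+r$.
Hence
\[
  |1-\zeta|\,p_{z,w}(\xi)\ge1-r-\frac1K\,.
\]
The right-hand side is positive because $r^K<1/4\le(1-1/K)^K$.

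\smallskip
\emph{Lower bound.} Let $a=e^{\pi\iu/K}$. For an integer $M\ge4$ define
\[
  g(x)=x^{K-2}(x-a)^2-x^K+1,\qquad
  F(x_1,\dots,x_M)=\sum_{j=1}^Mg(x_j)\prod_{i\ne j}\frac{x_i+a}{2}\,.
\]
The terms $x^K$ in $g$ cancel, so $F$ has individual degree at most $K-1$ and degree at
most $K+M-2$. Since $g(a)=2$, we have $|F(a,\dots,a)|=2M$.

For $\xi\in\Om_K^M$ put $t_j=|\xi_j+a|/2\in[0,1]$. Then
$|g(\xi_j)|=|\xi_j-a|^2=4(1-t_j^2)\le8(1-t_j)$, and so
\[
  |F(\xi)|\le8\sum_{j=1}^M(1-t_j)\prod_{i\ne j}t_i
  \le8\prod_{j=1}^M\big(t_j+(1-t_j)\big)=8 .
\]
As in \cite[Section~2]{BKSVZ}, we now multiply copies of this example in disjoint sets of
variables. Using $\lfloor d/(K+M-2)\rfloor$ copies gives
\begin{equation}\label{eq:lower}
  \Copt(d,K)\ge(M/4)^{\lfloor d/(K+M-2)\rfloor}.
\end{equation}
It remains to take $M=K+2$.
\end{proof}

\begin{rem}
For large $K$, the choice $M=\lceil K/\log K\rceil$ in \eqref{eq:lower} matches the upper
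bound more closely. It shows that the lower and upper limits of $\frac1d\log\Copt(d,K)$
as $d\to\infty$ are both $(1+o(1))(\log K)/K$ as $K\to\infty$.
\end{rem}

\subsection{Aside: permutation-invariant parts of $f$}

The estimate \eqref{eq:positive} uses only the moduli of the terms in \eqref{eq:kernel},
so each term may be given its own phase. A related decoupling of the powers of a variable
is used in \cite{DGMMM}.

\begin{proof}[Proof of Theorem \ref{thm:parts}]
Let $r=1/3$ and $\theta=(\theta_1,\dots,\theta_{K-1})\in\T^{K-1}$. Multiply the $k$-th
term of the sum in \eqref{eq:kernel} by $\theta_k$. The resulting function is still
nonnegative with mean $1$. The two terms of \eqref{eq:moments} are multiplied by
$\theta_m$ and $\overline{\theta_{K-m}}$, respectively. Thus \eqref{eq:two} holds with
$\theta_mz^m$ in place of $z^m$ for $1\le m\le K-1$, and Step 2 gives, for all $z\in\T^n$,
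\[
  \bigg|\sum_{|\alpha|\le d}\widehat f(\alpha)z^\alpha
  \prod_{k=1}^{K-1}\theta_k^{\,n_k(\alpha)}\bigg|\le3^d\|f\|_{\Om_K^n}\,,
  \qquad n_k(\alpha):=|\{j:\alpha_j=k\}| .
\]
Two multi-indices have the same counts $n_1,\dots,n_{K-1}$ exactly when one is a
permutation of the other. Taking Fourier coefficients in $\theta$, we obtain
$\|f_O\|_{\T^n}\le3^d\|f\|_{\Om_K^n}$ for every orbit $O$ of the permutation group.
An orbit with $|\alpha|\le d$ is determined by a partition of one of the integers
$0,\dots,d$, so there are at most $1+\sum_{\ell=1}^d2^{\ell-1}=2^d$ such orbits. Summing
over those contained in $S$ finishes the proof.
\end{proof}

\end{document}
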